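\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{NN}[thm]{}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\af}{\alpha}
\newcommand{\ep}{\epsilon}

\title{A short proof of Lin's double dual theorem\\ for Hilbert modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H$ be a Hilbert module over a $C^*$-algebra $A$, and let $H^\sim$ be its self-dual completion over $A^{**}$. H.~Lin proved that the natural map $K(H)^{**}\to B(H^\sim)$ is an isomorphism of $W^*$-algebras. We show that its injectivity and its surjectivity each follow in a few lines from one identity for rank one maps. The proof needs no stabilization, linking algebra or induced representation. We also give short proofs of Lin's density and closedness theorems for the unit ball of $H$.
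\end{abstract}

\section{Introduction}

The theory of Hilbert $C^*$-modules goes back to Kaplansky \cite{Kap} and Paschke \cite{Pa}. The Riesz representation theorem fails for these modules, and a bounded module map need not have an adjoint. Paschke showed how to recover both properties. Every Hilbert $A$-module $H$ lies in a canonical self-dual Hilbert $A^{**}$-module $H^\sim$, whose bounded module maps form a $W^*$-algebra $B(H^\sim)$.

A second $W^*$-algebra attached to $H$ is the double dual of the algebra $K(H)$ of compact module maps. It contains the adjointable maps on $H$ as the multipliers of $K(H)$ (\cite{Ka}), and all bounded module maps as the left multipliers (\cite{Linbd}). The action of $K(H)$ on $H^\sim$ gives a normal homomorphism $\Psi:K(H)^{**}\to B(H^\sim)$. The main result of \cite{Lin} (Theorem 3.12 there; we use the numbering of the arXiv version) is that $\Psi$ is an isomorphism. Lin proves this first for $A^{(n)}$, then for the standard module $H_A$, then for countably generated modules by Kasparov's absorption theorem, and finally in general by an exhaustion argument.

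The theorem can also be assembled from older results. The shortest such route that we know passes through the linking algebra $K(H\oplus A)$. One identifies the corners of its double dual with $K(H)^{**}$, $H^{**}$ and $A^{**}$, proves that $H^{**}$ is a self-dual module, and shows that the corner $K(H)^{**}$ is all of $B(H^{**})$; see Section 8.5 of \cite{BLM}. One then identifies $H^{**}$ with $H^\sim$, which is a theorem of Schweizer \cite{Sc}. Alternatively, one may describe $B(H^\sim)$ as a commutant on an induced Hilbert space (\cite{Ri}, \cite{Sk}) and use Morita equivalence to compare representations of $A$ and $K(H)$. Both routes build a second model of $H^\sim$ and then match it with the first.

We show that no second model is needed. Write $\theta_{x,y}(z)=x\la y,z\ra$. On any Hilbert module, every module map $T$ satisfies
\begin{equation}\label{key}
\theta_{u,x}\,T\,\theta_{y,v}=\theta_{u\la x,Ty\ra,\,v},
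\end{equation}
since both sides send $z$ to $u\la x,Ty\ra\la v,z\ra$. So once $T$ is placed between two rank one maps, it is described by a single element of the coefficient algebra. Applied on $H$, this shows that $\Psi$ is injective. Applied on $H^\sim$, it shows that $\Psi$ is surjective. Apart from textbook facts, we use only Paschke's results on $H^\sim$ and $B(H^\sim)$, which are already needed to state the theorem.

Identity \eqref{key} is of course familiar, and is basic to Morita theory. Our surjectivity argument is a two-sided variant of the usual proof that $K(E)$ is weak*-dense in $B(E)$ when $E$ is a self-dual module over a $W^*$-algebra. What we add is the observation that this identity, used directly on $\Psi$, proves the whole theorem.

Section 2 fixes notation and constructs $\Psi$, and Section 3 proves the theorem. Section 4, which is not needed for that proof, treats the density and closedness theorems of \cite{Lin}.

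\section{Self-dual completions}

\begin{NN}\label{W}
We use the following standard facts about a $W^*$-algebra $W$ and a $C^*$-algebra $C$ (see Chapter 1 of \cite{Sa}).
\begin{itemize}
\item[(W1)] Multiplication in $W$ is separately weak*-continuous.
\item[(W2)] $C^{**}$ is a $W^*$-algebra in which $C$ is weak*-dense. Every $*$-homomorphism $C\to W$ extends uniquely to a weak*-continuous $*$-homomorphism $C^{**}\to W$, and the extension has weak*-closed range.
\item[(W3)] (Kaplansky) If $C$ is a weak*-dense $C^*$-subalgebra of $W$ and $w\in W$, there is a net $\{c_\af\}$ in $C$ with $\|c_\af\|\le\|w\|$ such that $c_\af\to w$ and $(w-c_\af)^*(w-c_\af)\to0$ in the weak*-topology.
\end{itemize}
\end{NN}

\begin{df}\label{DH}
Let $A$ be a $C^*$-algebra and $H$ a right Hilbert $A$-module, with inner product linear in the second variable. We write $B(H)$ for the bounded module maps on $H$, and $K(H)$ for the $C^*$-algebra that is the closed linear span of the maps $\theta_{x,y}$. We write $H^\sharp$ for the bounded module maps $H\to A$, and call $H$ \emph{self-dual} if each of them has the form $\la x,\cdot\,\ra$ with $x\in H$.

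The set $\{kx: k\in K(H),\ x\in H\}$ is dense in $H$. Indeed, if $a=\la x,x\ra$ and $\ep>0$, then $\theta_{x,x}(x(a+\ep)^{-1})=xa(a+\ep)^{-1}$ is within $\ep^{1/2}$ of $x$.

As in \cite{Linbd}, we identify $T\in B(H)$ with the unique $\hat T\in K(H)^{**}$ such that
\[
\hat Tk=T\circ k\quad\text{for all }k\in K(H).
\]
(Here $T\circ k\in K(H)$ because $T\circ\theta_{x,y}=\theta_{Tx,y}$. One obtains $\hat T$ as a weak*-cluster point of $\{T\circ e_\lambda\}$, where $\{e_\lambda\}$ is an approximate identity for $K(H)$.) The identity map of $H$ corresponds to $1\in K(H)^{**}$.
\end{df}

\begin{df}\label{DE}
Let $M$ be a $W^*$-algebra containing $A$ as a weak*-dense $C^*$-subalgebra. A \emph{self-dual completion of $H$ over $M$} is a self-dual Hilbert $M$-module $E\supset H$ whose operations and inner product extend those of $H$, and in which only $0$ is orthogonal to $H$.

Paschke's construction provides one. Let $H\bullet M$ be the Hausdorff completion of $H\otimes M$ for the inner product $\la x\otimes b,y\otimes c\ra=b^*\la x,y\ra c$, and identify $x\in H$ with $x\otimes1$ (Section 4 of \cite{Pa}). By Theorem 3.2 of \cite{Pa}, $(H\bullet M)^\sharp$ is a self-dual Hilbert $M$-module extending $H\bullet M$, with $\la\xi,z\ra=\xi(z)$ for $z\in H\bullet M$. Since $H$ generates $H\bullet M$, only $0$ is orthogonal to $H$. The main case is
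\[
M=A^{**},\qquad H^\sim:=(H\bullet A^{**})^\sharp .
\]

We need one more result of Paschke (3.5, 3.9 and 3.10 of \cite{Pa}).
\begin{itemize}
\item[(P)] If $E$ is a self-dual Hilbert module over a $W^*$-algebra $M$, then every element of $B(E)$ has an adjoint and $B(E)$ is a $W^*$-algebra. A bounded net $\{T_\af\}$ converges weak* to $T$ in $B(E)$ if and only if $\la\xi,T_\af\eta\ra\to\la\xi,T\eta\ra$ weak* in $M$ for all $\xi,\eta\in E$.
\end{itemize}
From now on $E$ is a self-dual completion of $H$ over $M$. We write $\Theta_{\xi,\eta}$ for rank one maps on $E$, and keep $\theta_{x,y}$ for those on $H$.
\end{df}

\begin{prop}\label{PPsi}
There is a unique weak*-continuous $*$-homomorphism $\Psi:K(H)^{**}\to B(E)$ with $\Psi(\theta_{x,y})=\Theta_{x,y}$ for all $x,y\in H$, and its range is weak*-closed. For $T\in B(H)$, the map $\Psi(\hat T)$ is the only element of $B(E)$ that extends $T$. In particular, $\Psi(1)=1$.
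\end{prop}

\begin{proof}
An element of $B(E)$ is determined by its restriction to $H$. For if $R\in B(E)$ vanishes on $H$, then every $R^*\xi$ is orthogonal to $H$, so $R^*=0$.

The closed linear span of $\{\Theta_{x,y}:x,y\in H\}$ is a $C^*$-subalgebra of $B(E)$ that leaves $H$ invariant. Restriction to $H$ is therefore an injective $*$-homomorphism from this algebra into $K(H)$. It has dense range, so it is an isomorphism. Let $\Psi$ be the extension of its inverse given by (W2). This proves the first sentence.

Let $T\in B(H)$. For $k\in K(H)$ and $x\in H$ we have $\Psi(k)x=kx$, so
\[
\Psi(\hat T)(kx)=\Psi(\hat Tk)x=\Psi(T\circ k)x=T(kx).
\]
The elements $kx$ are dense in $H$, so $\Psi(\hat T)$ extends $T$.
\end{proof}

For $E=H^\sim$, the uniqueness in Proposition \ref{PPsi} shows that $\Psi$ is the map considered in \cite{Lin}.

\section{The isomorphism $K(H)^{**}\cong B(H^\sim)$}

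The first lemma removes the two rank one factors in \eqref{key}.

\begin{lem}\label{Lcut}
Let $W$ be a $W^*$-algebra and $D\subset W$ a subset whose weak*-closed linear span contains $1$. Let $V\subset W$ be a weak*-closed subspace and $w\in W$. If $cwd\in V$ for all $c,d\in D$, then $w\in V$.
\end{lem}

\begin{proof}
For $d\in D$, the subspace $\{c:cwd\in V\}$ is weak*-closed by (W1) and contains $D$. Hence it contains $1$, that is, $wd\in V$. The same argument applied to $\{d:wd\in V\}$ gives $w\in V$.
\end{proof}

The lemma applies to $D=\{\theta_{x,y}:x,y\in H\}$ in $K(H)^{**}$. Since $\Psi$ is weak*-continuous and unital, it also applies to $D=\{\Theta_{x,y}:x,y\in H\}$ in $B(E)$.

\begin{lem}\label{Linj}
If $M=A^{**}$, then $\Psi$ is injective.
\end{lem}

\begin{proof}
Suppose that $\Psi(S)=0$, and choose a bounded net $\{k_\af\}$ in $K(H)$ converging weak* to $S$. Fix $u,x,y,v\in H$ and put
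\[
a_\af=\la x,k_\af y\ra=\la x,\Psi(k_\af)y\ra\in A.
\]
Since $\Psi(k_\af)\to0$ weak*, (P) shows that $a_\af\to0$ weak* in $A^{**}$, that is, weakly in $A$. The linear map $a\mapsto\theta_{ua,v}$ from $A$ to $K(H)$ is bounded, hence continuous for the weak topologies. By \eqref{key},
\[
\theta_{u,x}\,k_\af\,\theta_{y,v}=\theta_{ua_\af,v}\to0\quad\text{weakly in }K(H),
\]
that is, weak* in $K(H)^{**}$. Thus $\theta_{u,x}S\theta_{y,v}=0$ by (W1). Lemma \ref{Lcut} with $V=\{0\}$ gives $S=0$.
\end{proof}

\begin{lem}\label{Lsur}
For every $M$ and $E$ as in Definition \ref{DE}, $\Psi$ is surjective.
\end{lem}

\begin{proof}
Let $V$ be the range of $\Psi$, which is weak*-closed, and let $T\in B(E)$. Fix $u,x,y,v\in H$, and choose a bounded net $\{a_\af\}$ in $A$ converging weak* to $m=\la x,Ty\ra\in M$. For all $\xi,\eta\in E$,
\[
\la\xi,\Theta_{ua_\af,v}\eta\ra=\la\xi,u\ra a_\af\la v,\eta\ra\to\la\xi,u\ra m\la v,\eta\ra=\la\xi,\Theta_{um,v}\eta\ra
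\]
weak* in $M$. By (P), $\Theta_{um,v}$ is the weak*-limit of the elements $\Theta_{ua_\af,v}=\Psi(\theta_{ua_\af,v})$ of $V$. By \eqref{key},
\[
\Theta_{u,x}\,T\,\Theta_{y,v}=\Theta_{um,v}\in V.
\]
Lemma \ref{Lcut} gives $T\in V$.
\end{proof}

\begin{thm}[Theorem 3.12 of \cite{Lin}]\label{MT}
For every $C^*$-algebra $A$ and every Hilbert $A$-module $H$, the map
\[
\Psi:K(H)^{**}\to B(H^\sim)
\]
is an isomorphism of $W^*$-algebras. It sends each $T\in B(H)\subset K(H)^{**}$ to the unique extension of $T$ to a bounded module map on $H^\sim$ (denoted by $\tilde\Psi_0(T)$ in \cite{Lin}).
\end{thm}

\begin{proof}
Apply Proposition \ref{PPsi} and Lemmas \ref{Linj} and \ref{Lsur} with $M=A^{**}$ and $E=H^\sim$.
\end{proof}

\begin{cor}[Corollary 3.13 of \cite{Lin}]
If $A$ is a $W^*$-algebra, then the natural normal homomorphism $K(H)^{**}\to B(H^\sharp)$ is onto.
\end{cor}

\begin{proof}
This is Lemma \ref{Lsur} with $M=A$ and $E=H^\sharp$.
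\end{proof}

\section{Density and closedness of the unit ball of $H$}

The following Kaplansky density theorem is Theorem 6.4 of \cite{Lin}, and for $M=A^{**}$ it is Theorem 6.6 there. It follows from Lemma \ref{Lsur} by the standard device of passing to $H\oplus A$.

\begin{thm}\label{TK}
Let $E$ be a self-dual completion of $H$ over $M$, and let $\xi\in E$. There is a net $\{x_\af\}$ in $H$ with $\|x_\af\|\le\|\xi\|$ such that $\la\xi-x_\af,\xi-x_\af\ra\to0$ weak* in $M$.
\end{thm}

\begin{proof}
The module $E\oplus M$ is a self-dual completion of $H\oplus A$ over $M$. By Lemma \ref{Lsur}, the $C^*$-algebra $C=\Psi(K(H\oplus A))$ is weak*-dense in $B(E\oplus M)$. Put $e=(0,1)$ and $T=\Theta_{(\xi,0),e}$, so that $Te=(\xi,0)$ and $\|T\|\le\|\xi\|$. Choose a net $\{T_\af\}$ in $C$ approximating $T$ as in (W3).

We have $Ce\subset H\oplus A$, because $\Theta_{(x,a),(y,b)}e=(xb^*,ab^*)$ for $x,y\in H$ and $a,b\in A$. Let $x_\af\in H$ be the first coordinate of $T_\af e$. Then $\|x_\af\|\le\|\xi\|$ and
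\[
0\le\la\xi-x_\af,\xi-x_\af\ra\le\la e,(T-T_\af)^*(T-T_\af)e\ra .
\]
The right side tends to $0$ weak* by (P). The theorem follows, since the predual of $M$ is spanned by its positive elements.
\end{proof}

The last statement below contains Corollary 5.7 and Theorem 5.10 of \cite{Lin}. The use of Dini's theorem is taken from Lemma 5.2 of that paper.

\begin{thm}\label{TC}
Let $\xi\in H^\sim$, and suppose that $\la\xi,\zeta\ra\in A$ for all $\zeta\in H\cup\{\xi\}$. Then $\xi\in H$. In particular, if $\{x_\af\}$ is a net in the unit ball of $H$ and $\|\la\xi-x_\af,\zeta\ra\|\to0$ for all $\zeta\in H\cup\{\xi\}$, where $\xi\in H^\sim$ is arbitrary, then $\xi$ lies in the unit ball of $H$.
\end{thm}

\begin{proof}
For $x,y\in H$ we have $\Theta_{x,y}\xi=x\la y,\xi\ra\in H$. Hence $\xi_\lambda=\Psi(e_\lambda)\xi\in H$, where $\{e_\lambda\}$ is an increasing approximate identity of positive contractions in $K(H)$. The elements
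\[
b_\lambda=\la\xi,\xi\ra-\la\xi,\xi_\lambda\ra=\la\xi,\Psi(1-e_\lambda)\xi\ra
\]
are positive and lie in $A$. By (P), they decrease to $0$ weak* in $A^{**}$. Dini's theorem, on the compact space of positive functionals on $A$ of norm at most one, gives $\|b_\lambda\|\to0$. Since $(1-e_\lambda)^2\le1-e_\lambda$, we get $\|\xi-\xi_\lambda\|^2\le\|b_\lambda\|\to0$. So $\xi\in H$.

In the situation of the last statement, $\la\xi,x\ra=\lim_\af\la x_\af,x\ra\in A$ for $x\in H$. Therefore $\la\xi,\xi\ra=\lim_\af\la x_\af,\xi\ra\in A$ as well, and $\xi\in H$. The last limit also shows that $\|\xi\|^2\le\|\xi\|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM} D. P. Blecher and C. Le Merdy, \emph{Operator algebras and their modules: an operator space approach}, London Math. Soc. Monographs 30, Oxford University Press, 2004.

\bibitem{Kap} I. Kaplansky, \emph{Modules over operator algebras}, Amer. J. Math. \textbf{75} (1953), 839--858.

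\bibitem{Ka} G. G. Kasparov, \emph{Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory \textbf{4} (1980), 133--150.

\bibitem{Linbd} H. Lin, \emph{Bounded module maps and pure completely positive maps}, J. Operator Theory \textbf{26} (1991), 121--138.

\bibitem{Lin} H. Lin, \emph{Double duals and Hilbert modules}, Anal. PDE \textbf{18} (2025), 1531--1566; arXiv:2311.15462.

\bibitem{Pa} W. L. Paschke, \emph{Inner product modules over $B^*$-algebras}, Trans. Amer. Math. Soc. \textbf{182} (1973), 443--468.

\bibitem{Ri} M. A. Rieffel, \emph{Morita equivalence for $C^*$-algebras and $W^*$-algebras}, J. Pure Appl. Algebra \textbf{5} (1974), 51--96.

\bibitem{Sa} S. Sakai, \emph{$C^*$-algebras and $W^*$-algebras}, Springer, 1971.

\bibitem{Sc} J. Schweizer, \emph{Hilbert $C^*$-modules with a predual}, J. Operator Theory \textbf{48} (2002), 621--632.

\bibitem{Sk} M. Skeide, \emph{Von Neumann modules, intertwiners and self-duality}, J. Operator Theory \textbf{54} (2005), 119--124.

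\end{thebibliography}

\end{document}
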